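\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{os}[thm]{Remark}
\newtheorem{es}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\kk}{\Bbbk}
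\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}

\begin{document}

\title{Cohomological and projective dimensions in ramified mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fa$ be an ideal of an $n$-dimensional regular local ring $R$ with $\depth(R/\fa)\geq t$. In characteristic $p$, Peskine and Szpiro proved that $H^i_\fa(M)=0$ for all $i>n-t$ and all $R$-modules $M$. In characteristic $0$ this fails for $t\geq 4$, even if $R/\fa$ has an isolated singularity. We prove that in mixed characteristic $(0,p)$ it holds for every $t$ and every regular local ring, ramified or not, provided that $(R/\fa)[1/p]$ is a local complete intersection. In particular, if $R/\fa$ is Cohen--Macaulay with regular generic fibre, then only one of the modules $H^i_\fa(R)$ is nonzero.
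\end{abstract}

\maketitle

\section{Introduction}

The cohomological dimension $\cd(R,\fa)$ of an ideal $\fa$ in a Noetherian ring $R$ is the largest $i$ such that $H^i_\fa(M)\neq 0$ for some $R$-module $M$. Grothendieck asked in \cite{Gr} for conditions that bound this number, and the most natural candidate for a bound is the projective dimension of $R/\fa$. When $R$ is a regular local ring of dimension $n$, the question is whether
\begin{equation}\label{PS}
\depth(R/\fa)\geq t\quad\Longrightarrow\quad \cd(R,\fa)\leq n-t.
\end{equation}
We first recall what is known about it.

In positive characteristic \eqref{PS} holds for every $t$, by Peskine and Szpiro \cite{PS}. In characteristic $0$ it holds for $t\leq 2$, by Hartshorne \cite{Ha} and Ogus \cite{Og}. Varbaro \cite{Va} proved it for $t=3$ in the graded case, and Dao and Takagi \cite{DT} extended his theorem to rings essentially of finite type over a field. For $t\geq 4$ it is false, already for the cone over $\PP^1\times\PP^{t-2}$.

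In mixed characteristic $(0,p)$ the picture depends on ramification. If $R$ is unramified, the case $t=2$ is due to Zhang \cite{Zh}. More recently Ma \cite{Ma1} showed, for unramified $R$ and any $t$, that $H^i_\fa(R)$ is a $\QQ$-vector space for $i>n-t$. Thus the generic fibre alone decides whether \eqref{PS} holds. His proof uses the regularity of $R/pR$ and the differential operators of $R$, and neither is available if $R$ is ramified. The difference is not only technical: local cohomology modules of ramified regular local rings can have infinitely many associated primes \cite{Ma2}. For these rings the case $t=2$ was settled only this year, by Scheffelin \cite{Sc}, and the case $t=3$ is posed as a question in \cite{Ma1}.

In this paper we treat all values of $t$ at once, with no assumption on the ramification. The main result is Theorem \ref{main}: \emph{if $R$ is any regular local ring of mixed characteristic, $\pd R/\fa\leq c$, and $\fa$ is generated up to radical by $c$ elements locally on $\Spec R[1/p]$, then $\cd(R,\fa)\leq c$.} In particular \eqref{PS} holds whenever $(R/\fa)[1/p]$ is a local complete intersection, for instance whenever $R/\fa$ has an isolated singularity (Corollary \ref{lci}). Nothing is required of the special fibre. For an arbitrary ideal, the modules $H^i_\fa(R)$ with $i>\pd R/\fa$ are supported on the closure of the locus where the generic fibre is not a complete intersection (Corollary \ref{support}). These statements are arithmetic: they become false if $p$ is replaced by a variable in characteristic $0$ (Example \ref{contrast}). Some hypothesis on the generic fibre is necessary (Example \ref{det}). Ours is stronger than the necessary condition $\cd(R[1/p],\fa)\leq c$, and we do not prove that this condition suffices in the ramified case (Remark \ref{limit}).

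The proof goes as follows. In Section \ref{fpd} we see that only $H^{c+1}_\fa(R)$ is in question, and that it is $p$-divisible. We then write $R=A/\xi A$ with $A$ unramified, so that $H^{c+1}_\fa(R)=M/\xi M$ for a $D$-module $M$ over $A$. It suffices to show that a power of $p$ kills $M/\xi M$. In Section \ref{dmod} we prove this for $p$-power torsion $D$-modules with a Frobenius structure. The module $M$ has no such structure, because a lift of Frobenius moves its support. In Section \ref{mixed} we lift local cohomology classes to $\Ainf(R^+)$, where Teichm\"uller lifts provide a support stable under Frobenius, and we bring them back to $A$ by means of Bhatt's vanishing theorems \cite{Bh}. This produces a $\xi$-divisible submodule whose quotient does carry a Frobenius structure.

\section{Ideals of finite projective dimension}\label{fpd}

It is convenient to weaken the notion of a free resolution. An ideal $\fa$ of a Noetherian ring $R$ \emph{satisfies $(\mathrm P_c)$} if there is a complex of finitely generated free modules
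\[F:\quad 0\to F_c\to\dots\to F_1\to F_0=R\]
with $H_0(F)=R/\fa$, all of whose homology is supported in $V(\fa)$. This is the case if $R$ is local, $\fa$ is proper and $\pd R/\fa\leq c$. Since $F$ is locally split exact outside $V(\fa)$, the condition is preserved by any base change. Suppose that $R=A/\xi A$ with $A$ local and $\xi$ a nonzerodivisor, and that $\fa$ is proper. Then the preimage of $\fa$ in $A$ satisfies $(\mathrm P_{c+1})$, as one sees from the minimal $A$-free resolution of $F$.

\begin{lem}\label{factor}
Let $F$ be as above. For every $R$-module $N$, the natural map $\Ext^i_R(R/\fa,N)\to H^i_\fa(N)$ factors through a map $H^i(\Hom(F,N))\to H^i_\fa(N)$. These maps are compatible with the connecting homomorphisms.
\end{lem}
\begin{proof}
The cohomology of $\Hom(F,N)$ is supported in $V(\fa)$. So the map $\Hom(F,N)\to\Hom(F_0,N)=N$ lifts uniquely to $R\Gamma_\fa(N)$ in the derived category. The same holds for the canonical map $R\Hom(R/\fa,N)\to N$, which factors through $\Hom(F,N)$. The claims follow from the uniqueness of the lifts.
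\end{proof}

The first consequence is a variant of \cite[Corollary 2.2]{Va}; see \cite{DEM} for related statements.

\begin{cor}\label{charp}
If $R$ has characteristic $p>0$ and $\fa$ satisfies $(\mathrm P_c)$, then $\cd(R,\fa)\leq c$.
\end{cor}
\begin{proof}
By base change along Frobenius, each $\fa^{[p^e]}$ satisfies $(\mathrm P_c)$. Hence $\Ext^i_R(R/\fa^{[p^e]},R)\to H^i_\fa(R)$ is zero for $i>c$. The images of these maps exhaust $H^i_\fa(R)$.
\end{proof}

\begin{cor}\label{divisible}
Let $p$ be a nonzerodivisor on $R$ and let $\fa$ satisfy $(\mathrm P_c)$. Then multiplication by $p$ on $H^i_\fa(R)$ is surjective for $i>c$ and bijective for $i>c+1$.
\end{cor}
\begin{proof}
Apply Corollary \ref{charp} to $R/pR$ and use the long exact sequence.
\end{proof}

So the difficulty lies in the $p$-torsion of $H^{c+1}_\fa(R)$. The module itself need not vanish.

\begin{es}\label{det}
Let $R=\ZZ_p[[x_{ij}]]$ for a $2\times 3$ matrix of variables, and let $\fa$ be generated by the $2$-minors. Then $\pd R/\fa=2$, while $H^3_\fa(R)$ is a nonzero $\QQ$-vector space by \cite[Theorem 1.2]{LSW}.
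\end{es}

\section{Divisibility of $D$-modules}\label{dmod}

The following notation is in force until Theorem \ref{main}. Let $\kk$ be an algebraically closed field of characteristic $p$, let $V=W(\kk)$, and write $V[x]=V[x_1,\dots,x_n]$. Fix an irreducible $\xi\in V[x]$, not divisible by $p$, whose constant term is $p$ times a unit. Put
\[A^\circ=V[x]_{(p,x)},\qquad R^\circ=A^\circ/\xi A^\circ,\qquad A=\text{the $(p,\xi)$-adic completion of }A^\circ,\qquad R=A/\xi A.\]
Thus $R^\circ$ is a regular local ring of mixed characteristic, with regular parameters $x_1,\dots,x_n$, and $R$ is its $p$-adic completion. We write $\fm$ for the maximal ideal of any of these four rings. A module is \emph{$a$-power torsion} if each of its elements is killed by a power of $a$, and $N[p^k]$ denotes the kernel of $p^k$ on $N$. The $(p,\xi)$-power torsion modules over $A^\circ$ and over $A$ are the same.

Let $\varphi$ be the endomorphism of $A$ that extends the Frobenius of $V$ and sends $x_i$ to $x_i^p$. Then $A$ is free over $\varphi(A)$ on the monomials $x^\alpha$ with $0\leq\alpha_i<p$. So $\varphi^*$ is exact and commutes with products and with $\Hom$. Set $\xi_j=\varphi^j(\xi)$.

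\begin{lem}\label{xi}
If $e\geq1$ and $p^{e-1}\geq m$, then $\xi_e$ is congruent to $p$ times a unit modulo $\xi^m$. In particular $p\in(\xi,\xi_j)$ for all $j\geq 1$.
\end{lem}
\begin{proof}
Write $\varphi(\xi)=\xi^p+p\delta$. Looking at constant terms, we see that $\delta$ is a unit. Now $\xi_e=\xi_{e-1}^p+p\varphi^{e-1}(\delta)$, and $\xi_{e-1}\in(p,\xi^m)$ because $\xi_{e-1}\equiv\xi^{p^{e-1}}\pmod p$.
\end{proof}

Let $D=\bigoplus_\alpha A\,\partial^{[\alpha]}$, where $\partial^{[\alpha]}=\partial^\alpha/\alpha!$. Local cohomology modules of $A$ are $D$-modules. If $N$ and $N'$ are $D$-modules, so are $N\otimes_AN'$, $\Hom_A(N,N')$ and $\varphi^*N$, by the Leibniz and chain rules, and the canonical maps among them are $D$-linear. Length will always mean length as a $D$-module.

The next statement is Ma's \cite[Lemma 1, Theorem 3]{Ma1}, which builds on \cite{BBLSZ}. We repeat his argument because we need it for complexes.

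\begin{prop}\label{ma}
If an ideal $\fb\subseteq A$ satisfies $(\mathrm P_c)$, then $H^i_\fb(A)$ has no $p$-torsion for $i>c$.
\end{prop}
\begin{proof}
Let $S=A/pA$. The image of the connecting map $H^{i-1}_\fb(S)\to H^i_\fb(A)$ is $H^i_\fb(A)[p]$, and this map is $D$-linear. By Lemma \ref{factor} it kills the image of $\Ext^{i-1}_S(S/\fb S,S)$, since $H^i(\Hom(F,A))=0$. That image is a root of the $F$-module $H^{i-1}_\fb(S)$, so it generates it over $D$ by \cite[Corollary 4.4]{ABL}.
\end{proof}

\begin{lem}\label{length}
Let $\fb\subseteq V[x]$ be an ideal containing $\xi$, and let $M=H^i_\fb(A)$.
\begin{enumerate}
\item If $p\in\fb$, then $M[p]$ has finite length.
\item If $M'\subseteq M$ is a $D$-submodule and $M/M'$ is $p$-power torsion, then $M'/pM'$ has finite length.
\end{enumerate}
\end{lem}
\begin{proof}
We use the theorem of Bavula and Lyubeznik \cite[Theorem 3.5]{Ly}. It says that a module over the differential operators of $\kk[x]$ has finite length if it has an exhaustive filtration $G_j$ with $x_iG_j\subseteq G_{j+1}$, $\partial^{[\alpha]}G_j\subseteq G_{j+|\alpha|}$ and $\dim_\kk G_j=O(j^n)$. For $0\neq g\in V[x]$, the modules $\{h/g^j:\deg h\leq j(\deg g+1)\}$ form such a filtration of $V[x]_g$ by free $V$-modules of rank $O(j^n)$. By the \v Cech complex, every subquotient of $H^i_\fb(V[x])$ that is stable under differential operators and killed by $p$ has finite length. The same then holds for $M^\circ=H^i_\fb(A^\circ)$, by localization. This proves (1), since in that case $M=M^\circ$.

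For (2), let $M''$ be the preimage of $M'$ in $M^\circ$. The module $M^\circ/M''$ embeds in $M/M'$, so it is $(p,\xi)$-power torsion and is unchanged by $\otimes_{A^\circ}A$. It follows that $M'=M''\otimes_{A^\circ}A$, and therefore $M'/pM'=M''/pM''$.
\end{proof}

We recall Frobenius descent (see \cite{Be,ABL}). Fix $k$ and put $D^{(e)}=\End_{\varphi^e(A)}(A/p^kA)$, a finitely generated $A$-module. The ideal of the diagonal in $A\otimes_{\varphi^e(A)}A$ is nilpotent modulo $p^k$. On the other hand, for any $m$ we have $(x_i+y_i)^{p^e}-x_i^{p^e}\in(p^k,y_i^m)$ when $e\gg0$. Hence $D/p^kD$ is the increasing union of the $D^{(e)}$. Let $N$ be a $D$-module killed by $p^k$, and use the monomial bases to write $\varphi^*N$ and $\varphi^{e*}N$ as direct sums of copies of $N$. Then $D^{(e+1)}$ acts on $\varphi^*N$ as the full matrix algebra over $D^{(e)}$, and $D^{(e)}$ acts on $\varphi^{e*}N$ as the full matrix algebra over $A/p^kA$. In particular, the $D$-submodules of $\varphi^*N$ are exactly the pullbacks of those of $N$.

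A \emph{Frobenius module} is a $p$-power torsion $D$-module $N$ with a $D$-linear map $\beta\colon N\to\varphi^*N$. It is \emph{unit} if $\beta$ is bijective. For example, $H^i_\fb(A)$ is unit if $p\in\fb$, because $\fb$ and $\varphi(\fb)A$ have the same radical. We write $\beta^e\colon N\to\varphi^{e*}N$ for the iterates of $\beta$.

For an $A$-submodule $\omega\subseteq N[p^k]$, let $C(\omega)$ be the smallest $A$-submodule of $N$ with $\beta(\omega)\subseteq\varphi^*C(\omega)$. It is generated by the coordinates of the elements of $\beta(\omega)$, and it is the image of $\omega$ under the Cartier operator attached to $\beta$. The description above gives, for $a\in A$,
\begin{equation}\label{cartier}
\beta^e(D^{(e)}\omega)=\varphi^{e*}C^e(\omega),\qquad C(D^{(e+1)}\omega)=D^{(e)}C(\omega),\qquad C^e(\varphi^e(a)\omega)=a\,C^e(\omega).
\end{equation}
If $\omega$ is finitely generated and $C(\omega)\subseteq\omega$, then the chain $C^e(\omega)$ stabilizes. For $p\omega=0$ this is Gabber's form \cite[Lemma 13.1]{Ga} of the theorem of Hartshorne and Speiser; see also \cite[Proposition 2.14]{BB}. The general case follows by induction on $k$. Indeed, by the case of $\omega/p\omega$, for some $a$ the module $\omega_1=C^a(\omega)$ satisfies $\omega_1=C(\omega_1)+\omega'$, where $\omega'=\omega_1\cap p\omega$. Then $C^e(\omega_1)=C^{e+1}(\omega_1)+C^e(\omega')$, and $C^e(\omega')=C^{e+1}(\omega')\subseteq C^{e+1}(\omega_1)$ for $e\gg0$.

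\begin{lem}\label{fitting}
Let $N$ be a Frobenius module such that $N[p]$ has finite length. Then $N=N^u\oplus N^{nil}$ as Frobenius modules, where $N^u$ is unit and each element of $N^{nil}$ is killed by some $\beta^e$.
\end{lem}
\begin{proof}
Suppose first that $N$ has finite length. Define $I_e\subseteq N$ by $\beta^e(N)=\varphi^{e*}I_e$. Then $I_{e+1}\subseteq I_e$ and $\beta(I_e)=\varphi^*I_{e+1}$. Let $N^u$ and $N^{nil}$ be the stable values of $I_e$ and of $\ker\beta^e$. The map $\beta\colon N^u\to\varphi^*N^u$ is surjective, and it is bijective because the lengths agree. So $N^u\cap N^{nil}=0$. The lengths of $N^u$ and $N^{nil}$ add up to that of $N$, since $N/N^{nil}\cong\varphi^{e*}N^u$ for $e\gg0$. This decomposition is functorial. In general, apply it to each $N[p^k]$ and take the union.
\end{proof}

Call an $A$-module $N$ \emph{nearly $\xi$-divisible} if $N/\xi N$ is killed by a power of $p$. The property passes to quotients and to extensions. We give two criteria for it. The first is Kashiwara's familiar argument.

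\begin{lem}\label{kashiwara}
If a $\xi$-power torsion $D$-module $N$ is a $\QQ$-vector space, then $N=\xi N$.
\end{lem}
\begin{proof}
Since $R^\circ[1/p]$ is regular, the Jacobian criterion gives a derivation $\partial\in D[1/p]$ with $\partial(\xi)\equiv1\pmod\xi$. If $\xi^mu=0$, then $u+\frac1m\xi\partial u$ is killed by $\xi^{m-1}$. We conclude by induction on $m$.
\end{proof}

\begin{prop}\label{vertical}
Let $Q$ be a $\xi$-power torsion unit Frobenius module such that $Q[p]$ has finite length. Then $Q$ is nearly $\xi$-divisible.
\end{prop}
\begin{proof}
The chain $p^aQ\cap Q[p]$ stabilizes, so $p^aQ$ is $p$-divisible for $a\gg0$. It is again unit. So we may assume that $Q=pQ$, and we will show that $Q=\xi Q$.

Every finitely generated submodule $\omega_0$ lies in a finitely generated submodule $\omega_1$ with $C(\omega_1)\subseteq\omega_1$. To see this, choose $k$ with $p^k\omega_0=0$. As $Q[p^k]$ has finite length, we may enlarge $\omega_0$ so that $D\omega_0=Q[p^k]$. Then $C(\omega_0)\subseteq D^{(e)}\omega_0$ for some $e$, and by \eqref{cartier} we can take $\omega_1=D^{(e+1)}\omega_0$.

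Let $\Omega$ be the sum of all finitely generated $\omega\subseteq Q$ with $C(\omega)=\omega$. We check three properties.

(a) $D\Omega=Q$. Let $\omega_1$ be as above, and let $\omega=C^e(\omega_1)$ be the stable value. By \eqref{cartier}, $D^{(e)}\omega_1$ and $D^{(e)}\omega$ have the same image under the injective map $\beta^e$. So $\omega_1\subseteq D\omega\subseteq D\Omega$.

(b) $p\Omega=\Omega$. Let $\omega=C(\omega)$ be finitely generated. Choose a finitely generated $\omega_1$ with $C(\omega_1)\subseteq\omega_1$ and $p\omega_1\supseteq\omega$. For $e\gg0$ we have $C^e(\omega_1)\subseteq\Omega$ and $pC^e(\omega_1)=C^e(p\omega_1)\supseteq\omega$.

(c) $\xi\Omega=p\Omega$. A finitely generated $\omega=C(\omega)$ is killed by a power of $\xi$. So Lemma \ref{xi} gives $\xi_e\omega=p\omega$ for $e\gg0$, and then $\xi\omega=\xi C^e(\omega)=C^e(\xi_e\omega)=C^e(p\omega)=p\omega$.

Thus $\Omega=\xi\Omega$. If $P\in D$ has order $m$, then $P\xi^{m+1}\in\xi D$, by induction on $m$. Hence $P\Omega=P\xi^{m+1}\Omega\subseteq\xi Q$, and (a) finishes the proof.
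\end{proof}

\section{Mixed characteristic}\label{mixed}

Let $R^+$ be the absolute integral closure of $R^\circ$. Its $p$-adic completion $\widehat{R^+}$ is perfectoid. We put $B=\Ainf(\widehat{R^+})$, with its Frobenius $\varphi$ and its surjection $\theta\colon B\to\widehat{R^+}$; see \cite{BS} for these notions. A choice of compatible $p$-power roots of $a\in R^+$ gives a Teichm\"uller lift $[a]\in B$, with $\theta([a])=a$ and $\varphi([a])=[a]^p$. The kernel of $\theta$ is generated by $\zeta=p-[p]$. The sequence $p,\zeta$ is regular on $B$, the element $\zeta$ is a nonzerodivisor, and $B$ is $(p,\zeta)$-adically complete.

Sending $x_i$ to $[x_i]$ defines a map $A^\circ\to B$ that commutes with $\varphi$ and lifts $A^\circ\to\widehat{R^+}$. The element $\xi$ lies in $\ker\theta$, and $(\varphi(\xi)-\xi^p)/p$ is a unit. So $\xi$ is a unit multiple of $\zeta$ in $B$, by \cite[Lemma 2.24]{BS}. In particular $B$ is an $A$-algebra.

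Teichm\"uller lifts are not additive, but they respect radicals.

\begin{lem}\label{teich}
Let $a,b_1,\dots,b_r\in R^+$ with $a\in(b_1,\dots,b_r)$. Then $[a]^{r+1}\in([b_1],\dots,[b_r])B$, for any choices of roots.
\end{lem}
\begin{proof}
Since the lifts are multiplicative, we may assume that $a=b_1+\dots+b_r$. Let $O$ be the $p$-adic completion of $V[p^{1/p^\infty}]$. Let $U$ be the $(p,\zeta)$-adic completion of $\Ainf(O)[T_0^{1/p^\infty},\dots,T_r^{1/p^\infty}]$, so that $U=\Ainf(U/\zeta U)$. Put $\ell=T_0-T_1-\dots-T_r$, and let $O'$ be the universal perfectoid ring under $U/(\zeta,\ell)$. By \cite[Theorem 7.4]{BS} the map $U/(\zeta,\ell)\to O'$ is surjective, hence so is $U\to\Ainf(O')$. Therefore there is $G\in U$ such that $\ell-\zeta G$ maps to zero in $\Ainf(O')$.

Let $B'=\Ainf(\widehat{R^+}\langle z^{1/p^\infty}\rangle)$, which is the completion of $B[z^{1/p^\infty}]$. The map $U\to B'$ given by $T_0\mapsto[a]z$ and $T_i\mapsto[b_i]z$ comes from a map of perfectoid rings that kills $\ell$. So it factors through $\Ainf(O')$ and kills $\ell-\zeta G$. Let $U_d$ be the completed span of the monomials of degree $d$, and let $G_1\in U_1$ be the component of $G$ in degree $1$. Taking the coefficient of $z$, we find that $\rho=\ell-\zeta G_1$ is killed by the map $U\to B$ with $T_0\mapsto[a]$ and $T_i\mapsto[b_i]$.

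Every monomial of degree $r+1$ in $T_0,\dots,T_r$ has an exponent that is at least $1$. Hence the map $U_r^{\,r+1}\to U_{r+1}$ given by $\rho,T_1,\dots,T_r$ is surjective modulo $(p,\zeta)$. By completeness it is surjective. So $T_0^{r+1}\in(\rho,T_1,\dots,T_r)$, and we map this relation to $B$.
\end{proof}

Next we need a way back from $B$ to $A$. We cannot pass to the $\fm$-adic completion of $A$, since Lemma \ref{length} relies on polynomial filtrations. Instead we argue on a projective model, in the spirit of the global generation theorems of \cite{BMP,HLS}.

\begin{prop}\label{split}
There is an $A$-linear map $s\colon B\to A$ with $s(1)=1$.
\end{prop}
\begin{proof}
Let $X$ be the closure of $V(\xi)$ in $P=\PP^n_V$. It is integral and flat over $V$, of relative dimension $n-1$. Let $o$ be the origin of the special fibre. It is the only point of $X$ at which the linear forms $x_1,\dots,x_n$ all vanish. Let $\cO^+$ be the direct image on $P$ of the structure sheaf of the absolute integral closure of $X$; its stalk at $o$ is $R^+$. Bhatt's theorems \cite[Theorems 1.1 and 1.2]{Bh} give
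\begin{equation}\label{bhatt}
H^i_\fm(R^+)=0\ \text{ for } i<n,\qquad H^i(P,(\cO^+/p)(-m))=0\ \text{ for } i<n-1,\ m>0.
\end{equation}

For a principal open subset $W$ of a standard chart, let $B(W)$ be $\Ainf$ of the $p$-adic completion of $\cO^+(W)$. The fixed roots of the $x_i$ determine roots of the affine coordinates on every chart. Their Teichm\"uller lifts make the $B(W)$ into $\cO_P(W)$-algebras in a compatible way. The presheaf $W\mapsto B(W)/(p^m,\zeta^m)$ is an iterated extension of copies of $\cO^+/p$, so it defines a quasi-coherent sheaf. Passing to the limit over $m$, we get a quasi-coherent sheaf $\cE$ with $\cE(W)=H^2_{(p,\zeta)}(B(W))$, and an exact sequence
\[0\to\cO^+\otimes\QZ\to\cE\xrightarrow{\ \zeta\ }\cE\to0.\]
The stalk of $\cE$ at $o$ is $B\otimes_AE$, where $E=H^2_{(p,\xi)}(A)$. Write $\omega_P=\cO_P(-n-1)$, and trivialize it at $o$. By \eqref{bhatt} and d\'evissage, $H^{n-2}(P,\cE\otimes\omega_P)=0$. Denote by $H^i_p$ cohomology with supports in the special fibre. Then
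\begin{equation}\label{inj}
H^n_p(P,\cO^+\otimes\omega_P)=H^{n-1}(P,\cO^+\otimes\omega_P\otimes\QZ)\longrightarrow H^{n-1}(P,\cE\otimes\omega_P)\quad\text{is injective.}
\end{equation}

Let $K$ be the Koszul complex $\cO^+(-n-1)\to\dots\to\cO^+(-1)$ on $x_1,\dots,x_n$, placed in degrees $-n,\dots,0$. Its cohomology is supported at $o$, so $H^0_o(P,K)=H^0_p(P,K)=R^+/\fm R^+$. By \eqref{bhatt}, both $H^i_o$ and $H^i_p$ vanish on each term of $K$ for $i<n$. So, for either support, $H^0$ of $K$ is the kernel of the map induced on $H^n$ by the first differential. This shows that the class $\sigma=[1/(x_1\cdots x_n)]$ is nonzero in $H^n_\fm(R^+)$. It also shows that $H^n_\fm(R^+)\to H^n_p(P,\cO^+\otimes\omega_P)$ is injective on the elements killed by $\fm$.

Division by $\xi$ embeds $R^\circ\otimes\QZ$ in $E$. Hence $\sigma\in H^n_\fm(R^\circ)=H^{n-1}_\fm(R^\circ\otimes\QZ)$ gives a class $\sigma'\in H^{n-1}_\fm(E)$ killed by $\fm$. Since $\xi$ and $\zeta$ differ by a unit, the image of $\sigma'$ in $H^{n-1}_o(\cE)$ comes from a unit multiple of $\sigma$ in $H^n_\fm(R^+)$. By the previous paragraph and \eqref{inj}, $\sigma'$ has nonzero image in $H^{n-1}(P,\cE\otimes\omega_P)$.

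Since $\cE$ is $p$-power torsion, Grothendieck duality for $P\to\Spec V$ reads
\[\Ext^2_P(\cE\otimes\omega_P,\omega_P)=\Hom_V\bigl(H^{n-1}(P,\cE\otimes\omega_P),V[1/p]/V\bigr).\]
Here a morphism corresponds to the map it induces to $H^{n+1}_p(P,\omega_P)=V[1/p]/V$. Choose a morphism $\cE\otimes\omega_P\to\omega_P[2]$ that is nonzero on the image of $\sigma'$. Its stalk at $o$ is a morphism $B\otimes_AE\to A^\circ[2]$ whose source is $(p,\xi)$-power torsion. So it factors through $R\Gamma_{(p,\xi)}(A^\circ)[2]=E$. We obtain a linear map $B\otimes_AE\to E$, that is, an $A$-linear map $s\colon B\to\End(E)=A$. By construction $s(1)\sigma'\neq0$. Hence $s(1)$ is a unit, and we rescale $s$.
\end{proof}

We say that an ideal $\fa$ of a ring $\Lambda$ \emph{satisfies $(\mathrm G_c)$} if there are a faithfully flat \'etale $\Lambda[1/p]$-algebra $\Lambda'$ and elements $u_1,\dots,u_c\in\Lambda'$ with $\sqrt{\fa\Lambda'}=\sqrt{(u_1,\dots,u_c)}$. For Noetherian $\Lambda$, this holds if $\fa\Lambda_\fq$ is generated up to radical by $c$ elements for all primes $\fq$ not containing $p$. The condition is stable under base change, and it implies that $H^i_\fa(\Lambda)[1/p]=0$ for $i>c$.

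\begin{lem}\label{lift}
Let $\fa=(g_1,\dots,g_r)\subseteq R^\circ$ satisfy $(\mathrm G_c)$, and put $\fg=([g_1],\dots,[g_r])B$. Then every element of $H^c_\fg(B/\xi^kB)$ has a multiple by a power of $p$ that lifts to $H^c_\fg(B)$.
\end{lem}
\begin{proof}
The local rings of $R^+$ are strictly henselian. So $\Spec R^+[1/p]$ is covered by finitely many open sets $D(h)$, with $h\in R^+$, on each of which $\fa$ is generated up to radical by $c$ elements $u_1,\dots,u_c\in R^+$. The ideals $h\fa R^+$ and $(hu_1,\dots,hu_c)$ have the same radical. By Lemma \ref{teich}, so do $[h]\fg$ and $[h]([u_1],\dots,[u_c])$. Hence $H^{c+1}_\fg(B)$ vanishes after inverting $[h]$. By Lemma \ref{teich} again, $[p]$ is in the radical of the ideal generated by the elements $[h]$. Thus $H^{c+1}_\fg(B)$ is $[p]$-power torsion. The obstruction to lifting lies in this module and is killed by $\xi^k$. Since $p-[p]\in\xi B$, it is killed by a power of $p$.
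\end{proof}

We can now prove the vanishing for $R^\circ$.

\begin{prop}\label{key}
If a proper ideal $\fa\subseteq R^\circ$ satisfies $(\mathrm P_c)$ and $(\mathrm G_c)$, then $\cd(R^\circ,\fa)\leq c$.
\end{prop}
\begin{proof}
By faithful flatness it suffices to show that $H^i_\fa(R)=0$ for $i>c$. Choose generators $g_1,\dots,g_r$ of $\fa$ coming from $V[x]$, and put $J=(\xi,g_1,\dots,g_r)A$.

\emph{Step 1: reduction to a statement about $D$-modules.} The modules $H^i_\fa(R)$ with $i>c$ are $p$-power torsion. By Corollary \ref{divisible} they vanish for $i>c+1$, and $H^{c+1}_\fa(R)$ is $p$-divisible. The module $H^{c+2}_J(A)=H^{c+1}_J(A_\xi/A)$ is also $p$-power torsion, because $A_\xi/A$ is a union of iterated extensions of copies of $R$. Since $J$ satisfies $(\mathrm P_{c+1})$, Proposition \ref{ma} gives $H^{c+2}_J(A)=0$. Therefore
\[H^{c+1}_\fa(R)=M/\xi M,\qquad\text{where } M=H^{c+1}_J(A).\]
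As this quotient is $p$-divisible, it is enough to prove that $M$ is nearly $\xi$-divisible.

The $p$-power torsion submodule $M_{tors}$ is a quotient of $H^{c+1}_{(p,J)}(A)$. So it is nearly $\xi$-divisible, by Lemma \ref{length}(1) and Proposition \ref{vertical}. Put $\overline M=M/M_{tors}$. The $D$-module $\bigcap_kp^k\overline M$ is a $\QQ$-vector space, so it is $\xi$-divisible by Lemma \ref{kashiwara}. It remains to treat $N=\overline M/\bigcap_kp^k\overline M$.

\emph{Step 2: the Frobenius pullbacks of $N$.} For $j\geq0$ put
\[H_j=A_{\xi_j}/A=\varphi^{j*}H_0,\qquad M_j=H^c_{\varphi^j(J)}(H_j)=H^{c+1}_{\varphi^j(J)}(A)=\varphi^{j*}M.\]
Consider also the unit Frobenius modules
\[E=H^2_{(p,\xi)}(A),\qquad Q=H^c_{(p,J)}(E)=H^{c+2}_{(p,J)}(A).\]
For every $j$ we have $E=H_j\otimes\QZ$. We also have $Q=M_j\otimes\QZ$, because $H^{c+2}_{\varphi^j(J)}(A)=\varphi^{j*}H^{c+2}_J(A)=0$. Let $T=\varprojlim Q[p^k]$, the limit being taken along multiplication by $p$. Then $T$ is the $p$-adic completion of $M_j$ modulo its $p$-power torsion, for each $j$, and $\varphi^*T=T$. Let $N_j$ be the image of $M_j$ in $T$. We have $N_0=N$ and $\varphi^*N_j=N_{j+1}$. Since $N_j/pN_j=T/pT$ and $T$ has no $p$-torsion, $T/N_j$ has no $p$-torsion.

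Put $\cT=\Hom_A(E,Q)$, so that $\varphi^*\cT=\cT$. As $H_j/p^kH_j=E[p^k]$, we have
\[\cT=\varprojlim\Hom_A(E[p^k],Q[p^k])=\Hom_A(H_j,T)\qquad\text{for every } j.\]
Write $\tau_j\colon H_j\to T$ for the map corresponding to $\tau\in\cT$, and define
\[\cN=\{\tau\in\cT:\ \tau_j(H_j)\subseteq N_j\text{ for all }j\geq0\}.\]
This is a $D$-submodule of $\cT$, namely the kernel of $\cT\to\prod_j\Hom_A(H_j,T/N_j)$. Applying $\varphi^*$ shows that $\varphi^*\cN$ is defined by the same conditions for $j\geq1$ only. Hence
\begin{equation}\label{stable}
\cN\subseteq\varphi^*\cN.
\end{equation}

\emph{Step 3: the evaluation map $\cN\otimes_AH_0\to N$ is injective.} Every element of the source has the form $\tau\otimes\xi^{-k}$. Suppose that $\tau_0(\xi^{-k})=0$. Multiplication by $\xi^k$ is surjective on $H_0$, with kernel $A\xi^{-k}$. So $\tau=\xi^k\tau'$ for some $\tau'\in\cT$ with $\tau'_0(H_0)\subseteq N_0$. Let $j\geq1$ and $\eta\in H_j$. A power of $\xi_j$ kills $\eta$, so Lemma \ref{xi} gives $p^a\eta\in A\xi^k\eta$ for some $a$. Then $p^a\tau'_j(\eta)\in A\tau_j(\eta)\subseteq N_j$, and hence $\tau'_j(\eta)\in N_j$. Thus $\tau'\in\cN$, and $\tau\otimes\xi^{-k}=0$.

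Let $N'\cong\cN\otimes_AH_0$ be the image of the evaluation map. It is a $D$-submodule of $N$, and $N'=\xi N'$ because $H_0=\xi H_0$.

\emph{Step 4: $N/N'$ is $p$-power torsion.} Let $m\in M=H^c_J(H_0)$. For some $k$ it is the image of a class $m'\in H^c_J(A/\xi^kA)$, under the map $A/\xi^kA\to H_0$ sending $1$ to $\xi^{-k}$. Let $\fg$ be as in Lemma \ref{lift}. We have $[g_i]\equiv g_i$ modulo $\xi B$, and therefore $[g_i]^{p^j}\equiv\varphi^j(g_i)$ modulo $\xi_jB$. So $\fg+\xi_jB$ and $\varphi^j(J)B$ have the same radical for every $j$. In particular $1\otimes m'$ is a class in $H^c_\fg(B/\xi^kB)$. By Lemma \ref{lift}, some multiple $p^a(1\otimes m')$ lifts to a class $y\in H^c_\fg(B)$.

Let $s$ be as in Proposition \ref{split}. For every $\xi_j$-power torsion $A$-module $W$ consider the map
\[\mu_W\colon\ W\xrightarrow{\ w\,\mapsto\, y\otimes w\ }H^c_\fg(B\otimes_AW)=H^c_{\varphi^j(J)}(B\otimes_AW)\xrightarrow{\ s\otimes1\ }H^c_{\varphi^j(J)}(W),\]
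which is natural in $W$. If $W$ is also $p$-power torsion, we may replace $\varphi^j(J)$ by $(p,J)$, and then $\mu_W$ does not depend on $j$. In particular we get an element $\tau=\mu_E$ of $\Hom_A(E,Q)=\cT$. Naturality for the maps $H_j\to E$ given by $\eta\mapsto\eta\otimes p^{-l}$ shows that $\tau_j$ is the composite of $\mu_{H_j}\colon H_j\to M_j$ with $M_j\to T$. Hence $\tau\in\cN$. Finally, $s(1)=1$ gives $\mu_{A/\xi^kA}(1)=p^am'$. So $\tau_0(\xi^{-k})$ is the image of $p^am$ in $N$, which therefore lies in $N'$.

\emph{Step 5: conclusion.} Put $Q'=N'\otimes\QZ$. By Step 3 we have $Q'=\cN\otimes_AE$, and $Q'=\xi Q'$. By Step 4 there is an exact sequence
\[0\to N/N'\to Q'\xrightarrow{\ \ev\ }Q\to0.\]
The inclusion \eqref{stable} and the isomorphism $E=\varphi^*E$ make $Q'$ a Frobenius module, and $\ev$ a morphism of Frobenius modules. Moreover $Q'[p]=N'/pN'$ has finite length, by Lemma \ref{length}(2) applied to the preimage of $N'$ in $M$. So Lemma \ref{fitting} gives $Q'=Q'^u\oplus Q'^{nil}$. Since $Q$ is unit, $\ev$ kills $Q'^{nil}$. Therefore
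\[N/N'\cong Q'^{nil}\oplus\ker(Q'^u\to Q).\]
The first summand is $\xi$-divisible, being a direct summand of $Q'$. The second is the kernel of a map of unit modules, so it is unit, and it is nearly $\xi$-divisible by Proposition \ref{vertical}. As $N'$ is $\xi$-divisible, $N$ is nearly $\xi$-divisible.
\end{proof}

From now on $R$ denotes an arbitrary regular local ring.

\begin{thm}\label{main}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$ and let $\fa\subseteq R$ be a proper ideal with $\pd R/\fa\leq c$. Assume that $\fa$ is generated up to radical by $c$ elements locally on $\Spec R[1/p]$, for the Zariski or the \'etale topology. Then $\cd(R,\fa)\leq c$.
\end{thm}
\begin{proof}
The ideal $\fa$ satisfies $(\mathrm P_c)$ and $(\mathrm G_c)$, and we reduce to Proposition \ref{key}. By Popescu's theorem \cite{Po}, $R$ is a filtered colimit of regular local rings essentially of finite type over $\ZZ$. Both conditions are expressed by finitely many data and identities, so they descend to one of these rings. For the same reason they then spread out. We obtain a regular domain $\Lambda$ of finite type over $\ZZ$, a map $\Lambda\to R$, and an ideal $\fb\subseteq\Lambda$ satisfying $(\mathrm P_c)$ and $(\mathrm G_c)$, with $\fb R=\fa$. Choose a maximal ideal of $\Lambda$ containing the preimage of the maximal ideal of $R$, and let $\Lambda_1$ be the localization at it. The map $\Lambda\to R$ factors through $\Lambda_1$, so $\cd(R,\fa)\leq\cd(\Lambda_1,\fb)$.

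Let $\kk=\overline{\mathbb F}_p$ and $V=W(\kk)$. Let $\Lambda_2$ be the localization of $\Lambda_1\otimes_\ZZ V$ at a maximal ideal lying over that of $\Lambda_1$. It is faithfully flat over $\Lambda_1$ with closed fibre $\kk$. So it is regular, and it suffices to treat $\fb\Lambda_2$. Put $n=\dim\Lambda_2$. We can write $\Lambda_2=\cO_{Y,y}$, where $Y$ is an integral projective flat $V$-scheme and $y$ is a closed point of the special fibre, which has dimension $n-1$.

Let $\fm_y$ be the ideal sheaf of $y$, and take $d$ so large that $\fm_y(d)$ is globally generated. Choose a section $f_0$ of $\cO_Y(d)$ not vanishing at $y$, and general sections $f_1,\dots,f_n$ of $\fm_y(d)$. Then $f_1/f_0,\dots,f_n/f_0$ generate the maximal ideal of $\Lambda_2$, and $y$ is the only common zero of $f_1,\dots,f_n$ on the special fibre. So the $f_i$ define a finite morphism $Y\to\PP^n_V$, whose fibre over the origin of the special fibre is the reduced point $y$. By Nakayama's lemma, $V[x]_{(p,x)}\to\Lambda_2$ is surjective. Its kernel is a prime of height one, so it is generated by an irreducible $\xi\in V[x]$. We have $p\nmid\xi$ because $p\neq0$ in $\Lambda_2$. The constant term of $\xi$ is $p$ times a unit because $\Lambda_2/(x)=\kk$. Thus $\Lambda_2$ is one of the rings $R^\circ$, and Proposition \ref{key} applies.
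\end{proof}

\begin{cor}\label{lci}
Let $R$ be an $n$-dimensional regular local ring of mixed characteristic $(0,p)$ and let $\fa\subseteq R$ be a proper ideal. Assume that $(R/\fa)[1/p]$ or $(R/\sqrt\fa)[1/p]$ is a local complete intersection, for instance regular or zero. Then
\[\cd(R,\fa)\leq n-\depth(R/\fa).\]
In particular, if $R/\fa$ is Cohen--Macaulay, then $H^i_\fa(R)=0$ for all $i\neq\height(\fa)$.
\end{cor}
\begin{proof}
We may assume $\fa\neq0$. Put $c=\pd R/\fa=n-\depth(R/\fa)$, and let $\fq\supseteq\fa$ be a prime not containing $p$. Up to radical, $\fa R_\fq$ is generated by a regular sequence. Its length is the height of a minimal prime $\fp$ of $\fa$, and $\height(\fp)=\pd R_\fp/\fa R_\fp\leq c$. So Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{support}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$ and let $\fa$ be any proper ideal. Let $\Sigma$ be the set of primes $\fq\supseteq\fa$, not containing $p$, such that $R_\fq/\fa R_\fq$ is not a complete intersection. For $i>\pd R/\fa$, the support of $H^i_\fa(R)$ is contained in the closure of $\Sigma$.
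\end{cor}
\begin{proof}
Let $\fp\supseteq\fa$ be outside the closure of $\Sigma$. If $p\in\fp$, apply Corollary \ref{lci} to $R_\fp$. Otherwise $\fa R_\fp$ is generated by at most $\pd R/\fa$ elements.
\end{proof}

\begin{es}\label{contrast}
Let $S$ be a complete Cohen--Macaulay local domain of mixed characteristic with an isolated singularity. Corollary \ref{lci} says that $\cd(R,\fa)=\height(\fa)$ for every presentation $S=R/\fa$ with $R$ regular local of mixed characteristic. If $p$ lies in the square of the maximal ideal of $S$, every minimal presentation is ramified.

The analogue in characteristic $0$ is false. Let $R=\QQ[[x_{ij}]]$ for a $2\times3$ matrix of variables, and let $\fa$ be the ideal of $2$-minors. Then $R/\fa$ is Cohen--Macaulay and $(R/\fa)[1/x_{11}]$ is regular, but $\cd(R,\fa)=3>\height(\fa)$; see \cite[Example 2.6]{Va}. So the proof has to use that the element we invert is $p$.
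\end{es}

\begin{os}\label{limit}
In the unramified case, Ma's theorem gives Theorem \ref{main} under the weaker hypothesis $\cd(R[1/p],\fa)\leq c$, which is necessary. We expect the same for ramified rings, but we have not proved it. In particular, our results answer the question in \cite{Ma1} only for ideals whose generic fibre satisfies the hypothesis of Theorem \ref{main}. In Proposition \ref{key}, condition $(\mathrm G_c)$ is used twice: for the vanishing on the generic fibre in Step 1, and through Lemma \ref{lift} in Step 4. So for the rings $R^\circ$ the sharper statement would follow if the $\xi$-power torsion of $H^{c+1}_\fg(B)$ were always $p$-power torsion.
\end{os}

\end{document}
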